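\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title[The Riemann hypothesis in real dimension]{The Riemann hypothesis fails in every real dimension other than one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each real $D>0$, the $D$th power of Jacobi's theta function gives a Dirichlet series $\zeta_D$ with a functional equation. This family, studied by Lagarias and Rains, passes through the Riemann zeta function at $D=1$ and the Dedekind zeta function of $\Q(i)$ at $D=2$. We prove that for every other $D$ the function $\zeta_D$ has infinitely many zeros to the right of its critical line. When $D<2$, the number of such zeros up to height $T$ eventually exceeds any constant multiple of $T$. In particular, the de Bruijn--Newman constant in dimension $D$ is strictly positive for $D\ne1,2$.

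The main ingredient is a spectral gap for the multiplier of $\theta^D$ that is uniform over Hecke correspondences of large degree. Together with a sieve, it produces zeros of random twists of $\zeta_D$, and almost periodicity carries these zeros back to $\zeta_D$.
\end{abstract}
\maketitle

\section{Introduction}

Let
\[
\theta(z)=\sum_{n\in\Z}e^{2\pi i n^2z}
\]
be Jacobi's theta function. It has no zeros in the upper half-plane, so for every real $D>0$ we may define
\[
\theta(z)^D=1+\sum_{n\ge1}r_D(n)e^{2\pi inz},\qquad
\zeta_D(s)=\sum_{n\ge1}\frac{r_D(n)}{n^s}.
\]
For integral $D$ this is the Epstein zeta function of $\Z^D$. For every $D$ the function
\[
\xi_D(s)=s\left(s-\tfrac D2\right)\pi^{-s}\Gamma(s)\zeta_D(s)
\]
is entire and satisfies $\xi_D(s)=\xi_D(\frac D2-s)$. By the \emph{Riemann hypothesis in dimension $D$} we mean the assertion that all zeros of $\xi_D$ have real part $D/4$. Since
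\[
\zeta_1(s)=2\zeta(2s),\qquad \zeta_2(s)=4\zeta(s)L(s,\chi_{-4}),
\]
the cases $D=1,2$ are the usual Riemann hypotheses for $\Q$ and $\Q(i)$.

Up to normalization, $\xi_D(s)$ is the two-variable zeta function of $\Q$ introduced by van der Geer and Schoof \cite{GS}. Lagarias and Rains \cite{LR} began the study of its zeros as $D$ varies. They showed that the zeros lie in a vertical strip and that $\asymp T\log T$ of them have height at most $T$. Jacobi's four-square formula shows that the hypothesis fails for $D=4$. This leaves the problem of determining the dimensions in which it holds, and in particular whether it survives a small change of dimension from $1$ or $2$. Zeros off the line have been studied numerically by Trav\v{e}nec and \v{S}amaj \cite{TS} and by Suo \cite{Suo}. However, a simple zero on the line stays there when $D$ changes slightly, so one cannot expect a finite computation to decide the matter near $1$ or $2$. We settle every dimension except the two classical ones.

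\begin{theorem}\label{thm:main}
If $D>0$ and $D\ne1,2$, then $\xi_D$ has infinitely many zeros off the line $\Re s=D/4$.
\end{theorem}

A proof of the Riemann hypothesis for Dirichlet $L$-functions was announced in November 2026 (see \cite{AC}). We do not use it. Granting it, Theorem~\ref{thm:main} shows that the hypothesis holds exactly in dimensions $1$ and $2$.

The case $D>2$ follows from a short argument of classical type. The difficulty lies in the range $0<D<2$, where we prove more. Let $N_D(\sigma,T)$ count, with multiplicity, the zeros of $\xi_D$ with $\Re s>\sigma$ and $0<\Im s\le T$.

\begin{theorem}\label{thm:count}
Let $0<D<2$ and $D\ne1$. For every $K>0$ there is a $\sigma>D/4$ such that $N_D(\sigma,T)\ge KT$ for all sufficiently large $T$.
\end{theorem}

These results also bear on the de Bruijn--Newman constant, which Rodgers and Tao \cite{RT} showed to be nonnegative. Dobner \cite{Do} extended their theorem to the extended Selberg class, and Suo \cite[Thm.~1]{Suo} applied Dobner's method to $\xi_D$. Suo proved that there is a continuous function $\Lambda(D)\ge0$ such that the heat flow deformation of $\xi_D$ at time $t$ has all its zeros on the critical line exactly when $t\ge\Lambda(D)$. Time $0$ gives $\xi_D$ itself, so Theorem~\ref{thm:main} has the following consequence.

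\begin{corollary}
$\Lambda(D)>0$ for every $D>0$ other than $1$ and $2$.
\end{corollary}

Let us outline the proof of Theorem~\ref{thm:count}. Bohr's almost periodicity and Rouch\'e's theorem turn a zero of a twisted or approximating Dirichlet series into many zeros of the original function. This mechanism appears in \cite{DH}, \cite{BT} and \cite{Do}, among other places, and the problem is always to find a zero to start from. For modular forms of integral weight, Booker and Thorne \cite{BT} do this by writing the series as a linear combination of Euler products. No such decomposition is available for $\zeta_D$.

We show instead that the coefficients are far from multiplicative. If $m\ne m'$ have no small prime factors, then the sequences $r_D(mn)$ and $r_D(m'n)$ are orthogonal, with a power saving whose exponent does not depend on $m$ and $m'$. Now twist the series by a random multiplicative function. Orthogonality and a sieve show that the large primes make a large contribution however the small primes are twisted. Hence the expected logarithm of the modulus is unbounded near the critical line, and Jensen's formula supplies zeros.

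The uniform power saving requires a spectral gap for certain characters of congruence groups. Such gaps fail for general characters, as Selberg \cite{Se} observed. In our case, an almost invariant function would allow us to cancel the multiplier of a product of two small powers of $\theta$. The result would be a function on a congruence surface whose correlations decay too slowly for the bound of Kim and Sarnak \cite{KS}. This is the only step that uses $D\ne1$.

The proof gives no explicit height for the first zero off the line. It also does not decide whether a positive proportion of the zeros lie off the line.

\subsection{Notation}
Throughout, $D$ is fixed and $k=D/2$. Constants implied by $O$, $\ll$ and $\asymp$ may depend on $D$, and on $\eps$ where it occurs. Other dependence is indicated. We write $e(z)=e^{2\pi iz}$, and $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. Points of the upper half-plane $\HH$ are written $z=x+iy$. Powers of $\theta$ are defined by the branch of $\log\theta$ that vanishes at $i\infty$. All quotients of finite volume carry their invariant \emph{probability} measure.

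\section{The zeta function in dimension $D$}

We use the following basic facts from \cite{LR} and \cite[Section 2]{Suo}. We have $r_D(1)=2D$ and $r_D(n)\ll n^k$. The function $\zeta_D$ is holomorphic apart from a simple pole at $s=k$, and it grows at most polynomially in vertical strips. In $\Re s>D/4$ it has the same zeros as $\xi_D$.

We also use the mean value theorem of Montgomery and Vaughan \cite{MV},
\begin{equation}\label{eq:MV}
\frac1T\int_T^{2T}\Big|\sum_n c_nn^{-i\tau}\Big|^2d\tau=\sum_n|c_n|^2\big(1+O(n/T)\big),
\end{equation}
and the smooth cutoff
\[
U(x)=\frac1{2\pi i}\int_{\Re w=1}x^{-w}e^{w^2}\frac{dw}w=\frac1{2\sqrt\pi}\int_{\log x}^\infty e^{-u^2/4}\,du.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:count}]
Only the case $D>2$ remains. Here we can fix $\sigma$ with $k/2<\sigma<k-\frac12$. Suppose that only finitely many zeros lie off the critical line. Littlewood's argument \cite[\S14.2]{Ti}, which applies the Borel--Carath\'eodory and three circles theorems to $\log\zeta_D$, then gives $\zeta_D(s)\ll|\Im s|^\eps$ for $\Re s\ge\sigma$ and $|\Im s|\ge1$.

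Let $x$ be large and $x^2\le\tau\le2x^2$. Moving the contour to $\Re w=\eps$, we find
\[
\sum_n\frac{r_D(n)U(n/x)}{n^{\sigma+i\tau}}
=\frac1{2\pi i}\int_{\Re w=k+2}\zeta_D(\sigma+i\tau+w)x^we^{w^2}\frac{dw}w\ll x^{3\eps},
\]
because the residue at the pole is $O(x^ke^{-\tau^2})$. Apply \eqref{eq:MV} with $T=x^2$. The terms with $n>x^{3/2}$ are negligible, and we obtain $\sum_{n\le x}r_D(n)^2n^{-2\sigma}\ll x^{6\eps}$. By Cauchy--Schwarz, the series for $\zeta_D$ converges absolutely for $\Re s>\sigma+\frac12$. This half-plane contains the pole $s=k$, a contradiction.
\end{proof}

For the rest of the paper we assume that
\[
0<k<1,\qquad k\ne\tfrac12 .
\]
We move the critical line to $\Re s=\frac12$ by setting
\[
a_n=r_D(n)n^{(1-k)/2},\qquad L(s)=\sum_{n\ge1}\frac{a_n}{n^s}=\zeta_D\Big(s+\frac{k-1}2\Big).
\]
The following lemma, like the other auxiliary lemmas, is proved in Section~\ref{sec:lemmas}.

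\begin{lemma}\label{lem:l2}
For every $\eps>0$ we have $\sum_n a_n^2n^{-1-\eps}<\infty$.
\end{lemma}

\section{Zeros off the critical line for $0<D<2$}

Let $X$ be the random completely multiplicative function whose values at the primes are independent and uniform on the unit circle. The variables $X(n)$ are orthonormal. By Lemma~\ref{lem:l2} and the Rademacher--Menshov theorem,
\[
L(s,X)=\sum_{n\ge1}\frac{a_nX(n)}{n^s}
\]
almost surely converges to a holomorphic function on $\Re s>\frac12$. As in the work of Borchsenius and Jessen \cite{BJ}, we count its zeros by means of the Jensen function
\[
J(\sigma)=\E\log|L(\sigma,X)|.
\]
Our main tool is the following.

\begin{theorem}\label{thm:J}
$J(\sigma)\to\infty$ as $\sigma\to\frac12^+$.
\end{theorem}

For an Euler product with no zeros to the right of the critical line, the Jensen function is constant. Theorem~\ref{thm:J} is proved in Section~\ref{sec:J}. To apply it we need two lemmas of a standard kind.

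\begin{lemma}\label{lem:dilate}
Let $\sum|c_n|^2<\infty$, and let $\rho$ be completely multiplicative with $\rho(1)=1$ and $0\le\rho\le1$. Then
\[
\log|c_1|\le\E\log\Big|\sum_nc_n\rho(n)X(n)\Big|\le\E\log\Big|\sum_nc_nX(n)\Big|.
\]
\end{lemma}

In particular, $J$ is nonincreasing and $J\ge\log a_1$. The next lemma is the form of almost periodicity that we use.

\begin{lemma}\label{lem:limit}
Let $\mathcal U$ be a bounded open rectangle whose closure lies in $\Re s>\frac12$, and let $\tau$ be uniformly distributed in $[T,2T]$. As $T\to\infty$, the function $L(\cdot+i\tau)$ converges in distribution to $L(\cdot,X)$ in the Hilbert space of square integrable holomorphic functions on $\mathcal U$.
\end{lemma}

\subsection{Deducing Theorem \ref{thm:count} from Theorem \ref{thm:J}}
The law of $L(s,X)$ depends only on $\Re s$. Moreover $\E\big|\log|L(s,X)|\big|$ is locally bounded, since $J\ge\log a_1$ and $\E|L(s,X)|^2$ is locally bounded. The distributional Laplacian of $\log|L(\cdot,X)|$ is $2\pi$ times the counting measure of the zeros. By Fubini's theorem, the expected counting measure in the coordinates $s=\sigma+i\tau$ is therefore
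\[
\frac1{2\pi}J''(d\sigma)\,d\tau .
\]
Thus $J$ is convex. Choose $A$ so that $\sum_{n\ge2}|a_n|n^{-A}\le a_1/2$. Then there are no zeros with $\Re s\ge A$, and $J$ is bounded on $[A,\infty)$. It follows that the expected number of zeros in
\[
\mathcal B=\{\sigma<\Re s<A,\ 0<\Im s<1\}
\]
is $-J'(\sigma+)/2\pi$. By Theorem~\ref{thm:J}, we can fix $\sigma>\frac12$ for which this exceeds $3K$.

Apply Lemma~\ref{lem:limit} with $\mathcal U\supset\overline{\mathcal B}$. By Rouch\'e's theorem, the number of zeros in $\mathcal B$ is a lower semicontinuous function on our Hilbert space, if we give it the value $0$ at the zero function. Consequently
\[
\liminf_{T\to\infty}\frac1T\int_T^{2T}\#\{\text{zeros of $L$ in }\mathcal B+i\tau\}\,d\tau>3K.
\]
Each zero contributes at most its multiplicity to the integral. So for large $T$ there are at least $3KT$ zeros of $L$ with $\Re s>\sigma$ and $0<\Im s\le2T+1$. This proves Theorem~\ref{thm:count}. \qed

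\section{Proof of Theorem \ref{thm:J}}\label{sec:J}

We average the coefficients against weights that come from the hyperbolic heat flow. Let $\Delta=y^2(\partial_x^2+\partial_y^2)$, and let $P_t=e^{t\Delta}$ be convolution with the heat kernel of $\HH$. This operator commutes with isometries, and on functions of $u=\log y$ its generator is $\partial_u^2-\partial_u$. Put
\[
y_t=\exp(-t+\sqrt{2t}\,Z),
\]
where $Z$ is a standard normal variable. If $F$ is continuous, has period $1$, and is bounded by a power of $y+1/y$, then
\begin{equation}\label{eq:horo}
\int_0^1P_tF(x+i)\,dx=\E\int_0^1F(x+iy_t)\,dx .
\end{equation}
Accordingly we define the positive weights
\[
W_t(n)=\frac1n\,\E\big[(ny_t)^ke^{-4\pi ny_t}\big],
\]
which are concentrated where $\log n=t+O(\sqrt t)$. The orthogonality statement is as follows.

\begin{lemma}\label{lem:orth}
There are constants $n_0\ge2$ and $\kappa,\eta>0$ with the following property. Let $Q$ be the product of the primes up to $n_0$. If $m,m',d$ are positive integers coprime to $Q$, and $t\ge1$, then
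\[
\sum_{\substack{d\mid n\\(n,Q)=1}}a_{mn}a_{m'n}W_t(n)=\frac\kappa d\,\mathbf 1_{m=m'}+O\big((dmm')^6e^{-\eta t}\big).
\]
\end{lemma}

We first describe the automorphic functions that occur in the proof. The function $\theta^2$ is a modular form of weight one, with
\[
\theta(\gamma z)^2=\chi_{-4}(d)(cz+d)\theta(z)^2
\qquad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(4).
\]
Hence $\phi(z)=y|\theta(z)|^4$ is $\Gamma_0(4)$-invariant and $\phi\ll\hgt$, where
\[
\hgt(z)=\max_{\gamma\in SL_2(\Z)}\Im\gamma z\le\max(y,1/y).
\]
It follows that
\begin{equation}\label{eq:moments}
\mu(\alpha):=\int_{\Gamma_0(4)\backslash\HH}\phi^\alpha<\infty\qquad(0\le\alpha<1).
\end{equation}

By an \emph{affine map} we mean a map $z\mapsto az+b$ with $a,b\in\Q$ and $a>0$. Its \emph{degree} is the determinant of a primitive integer matrix that represents it. A \emph{level} for a pair $(h,h')$ of affine maps is a multiple $N$ of $4$ such that $h\Gamma(N)h^{-1}$ and $h'\Gamma(N)h'^{-1}$ lie in $\Gamma(4)$. Any common multiple of $4\deg h$ and $4\deg h'$ is a level.

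For such an $N$, the quotient $\theta(hz)^2/\theta(h'z)^2$ is $\Gamma(N)$-invariant. Under $\gamma\in\Gamma(N)$ its logarithm therefore changes by $2\pi i\,\omega(\gamma)$, where $\omega\colon\Gamma(N)\to\Z$ is a homomorphism. For $\alpha>0$ put
\[
F_\alpha(z)=(\Im hz\cdot\Im h'z)^{\alpha/2}\,\theta(hz)^{2\alpha}\,\overline{\theta(h'z)^{2\alpha}},
\qquad \chi_\alpha(\gamma)=e(\alpha\,\omega(\gamma)).
\]
Then $|F_\alpha(z)|^2=\phi(hz)^\alpha\phi(h'z)^\alpha$ and $F_\alpha(\gamma z)=\chi_\alpha(\gamma)F_\alpha(z)$. Write $L^\nu(N,\chi)$ for the $L^\nu$ space of functions that transform under $\Gamma(N)$ by a unitary character $\chi$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Fnorm}
\|F_\alpha\|_\nu^\nu\le\mu(\alpha\nu)\qquad(\alpha\nu<1),
\end{equation}
uniformly in the pair and the level.

The next lemma is the central step of the paper.

\begin{lemma}\label{lem:gap}
There are $n_0\ge2$ and $\lambda>0$, depending only on $k$, with the following property. If $\deg(h'h^{-1})>n_0$ and $N$ is any level for $(h,h')$, then the spectrum of $-\Delta$ on $L^2(N,\chi_k)$ lies in $[\lambda,\infty)$.
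\end{lemma}

We also need pointwise decay for the heat flow, and some bounds for the weights.

\begin{lemma}\label{lem:heat}
Let $4\mid N$ and $1<\nu\le2$. Suppose that the spectrum of $-\Delta$ on $L^2(N,\chi)$ lies in $\{0\}\cup[\lambda,\infty)$, where $0<\lambda\le1$. For $F\in L^\nu(N,\chi)$, let $\Pi F$ be the mean of $F$ if $\chi$ is trivial, and $0$ otherwise. Then for $t\ge1$ and $z\in\HH$,
\[
P_tF(z)=\Pi F+O\big(N^3\hgt(z)\,e^{-2(1-1/\nu)\lambda t}\,\|F\|_\nu\big).
\]
\end{lemma}

\begin{lemma}\label{lem:weights}
Uniformly for $0\le\eps\le\frac12$, $0<\beta\le\frac1{16}$ and $t>0$, we have:
\begin{enumerate}
\item[(i)] $W_t(n)\ll n^{-1-\eps}e^{(\eps+\eps^2)t}$ for all $n$;
\item[(ii)] $\int_0^\infty e^{-\beta(1+\beta)t}W_t(n)\,dt\ll n^{-1-\beta}$ for all $n$;
\item[(iii)] $\int_{\frac12\log n}^\infty e^{-\beta t}W_t(n)\,dt\gg n^{-1-\beta}$ for all sufficiently large $n$.
\end{enumerate}
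\end{lemma}

For any \emph{fixed} $N$ and $\chi$, the hypothesis of Lemma~\ref{lem:heat} holds with some $\lambda>0$, because the spectrum below $\frac14$ is discrete \cite{He}.

\begin{proof}[Proof of Lemma \ref{lem:orth}]
Take $n_0$ from Lemma~\ref{lem:gap}, and fix $\nu\in(1,2]$ with $k\nu<1$. Expand $\mathbf 1_{(n,Q)=1}=\sum_{j=0}^{Q-1}c_je(jn/Q)$ and set
\[
f(z)=\sum_{(n,Q)=1}r_D(n)e(nz)=\sum_{j=0}^{Q-1}c_j\,\theta(z+j/Q)^D .
\]
With $h_{m,b}(z)=z/m+b/(md)$, we have
\[
f_m(z):=\sum_{\substack{d\mid n\\(n,Q)=1}}r_D(mn)e(nz)=\frac1{md}\sum_{b=0}^{md-1}f(h_{m,b}z).
\]
By \eqref{eq:horo} and Parseval's identity, the sum in the lemma equals
\begin{equation}\label{eq:unfold}
(mm')^{(1-k)/2}\int_0^1P_t\big(y^kf_m\overline{f_{m'}}\big)(x+i)\,dx .
\end{equation}
The function $y^kf_m\overline{f_{m'}}$ is the average over $b,b'$ of
\begin{equation}\label{eq:term}
y^kf(h_{m,b}z)\overline{f(h_{m',b'}z)},
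\end{equation}
and we treat these terms separately.

\subsubsection*{Off-diagonal terms}
Suppose that $(m,b)\ne(m',b')$. The map $h_{m',b'}h_{m,b}^{-1}$ is represented by
\[
\begin{pmatrix}md&b'-b\\0&m'd\end{pmatrix}.
\]
Its degree exceeds $1$, so it is divisible by some prime $p\mid dmm'$, and $p>n_0$. Translations by multiples of $1/Q$ lie in $GL_2(\Z_p)$. Composing with them on either side therefore keeps the degree divisible by $p$.

Hence \eqref{eq:term} is $(mm')^{k/2}$ times a linear combination, with bounded coefficients, of $Q^2$ functions $F_k$ to which Lemma~\ref{lem:gap} applies. We may use the level $N=4mm'd^2Q^2$. The characters are nontrivial, since $0$ is not in the spectrum. By Lemma~\ref{lem:heat} and \eqref{eq:Fnorm}, these terms contribute
\[
\ll(mm')^{1/2}N^3e^{-\eta t}\ll(dmm')^6e^{-\eta t}
\]
to \eqref{eq:unfold}, for some $\eta>0$ depending only on $k$.

\subsubsection*{Diagonal terms}
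If $(m,b)=(m',b')$, then \eqref{eq:term} equals $m^k\Psi(h_{m,b}z)$, where $\Psi=y^k|f|^2$. The function $\Psi$ is a linear combination of the functions
\[
y^k\theta(z+j/Q)^D\,\overline{\theta(z+j'/Q)^D}.
\]
These transform under the fixed group $\Gamma(4Q^2)$ by characters $\psi_j\overline{\psi_{j'}}$, where $\psi_j$ is the character belonging to the pair of indices $(j,0)$. Group the indices $j$ into classes $C$ according to $\psi_j$. The terms with trivial character add up to
\[
\sum_Cy^k\Big|\sum_{j\in C}c_j\,\theta(z+j/Q)^D\Big|^2 .
\]
The mean $\kappa$ of this function is positive, since $r_D(1)\ne0$ and so $f\ne0$.

Apply Lemma~\ref{lem:heat} to each of the finitely many characters, and decrease $\eta$ if necessary. We get $P_t\Psi(z)=\kappa+O(\hgt(z)e^{-\eta t})$. The point $h_{m,b}(x+i)$ has imaginary part $1/m$, and there are $md$ diagonal terms among the $(md)^2$ terms of the average. Their contribution to \eqref{eq:unfold} is therefore
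\[
m^{1-k}\cdot\frac{m^k}{md}\big(\kappa+O(me^{-\eta t})\big)=\frac\kappa d+O(me^{-\eta t}).\qedhere
\]
\end{proof}

\subsection{Deducing Theorem \ref{thm:J} from Lemma \ref{lem:orth}}
Let $\mathcal P$ be a finite set of primes greater than $n_0$, and let $\mathcal M$ be the set of positive integers composed of primes in $\mathcal P$. Let $0<\vartheta<\frac12$, and put
\[
V=\sum_{m\in\mathcal M}m^{-1-2\vartheta}.
\]
Since $\sum1/p$ diverges, we can choose $\mathcal P$ and $\vartheta$ to make $V$ as large as we please. Next let $R$ be sufficiently large in terms of $\mathcal P$ and $\vartheta$. Let $\mathcal R$ be the set of positive integers with no prime factor up to $R$, and put $\beta=1/\log R$. In this subsection, unmarked implied constants do not depend on $\mathcal P$, $\vartheta$ or $R$.

We condition on the values of $X$ on $\mathcal P$, and define
\[
b_n=\sum_{m\in\mathcal M}\frac{a_{mn}X(m)}{m^{1/2+\vartheta}},\qquad
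Y=\sum_{n\in\mathcal R}\frac{b_nX(n)}{n^{(1+\beta)/2}} .
\]
The first series converges absolutely, because $a_n\ll n^{1/2+\eps}$ by Lemma~\ref{lem:l2} and $\mathcal P$ is finite. All estimates below are uniform in the conditioned values.

\subsubsection*{The sieve}
Put $S(t)=\sum_{n\in\mathcal R}|b_n|^2W_t(n)$. We claim that there is a constant $C_0$, depending only on $D$, such that
\begin{equation}\label{eq:sieve}
S(t)\ll\beta V\quad(t\ge\tfrac12\log R),\qquad
S(t)\gg\beta V\quad(t\ge C_0\log R).
\end{equation}

Let $t\ge\frac12\log R$ and $\delta=\min(\eta,1)/100$. Let $b_n'$ be the part of $b_n$ with $m\le e^{\delta t}$. Lemmas \ref{lem:l2} and \ref{lem:weights}(i) give $\sum_na_{mn}^2W_t(n)\ll m^{1+\eps}e^{2\eps t}$. Taking $\eps=\delta\vartheta/8$ and using Minkowski's inequality, we get
\[
\Big(\sum_n|b_n-b_n'|^2W_t(n)\Big)^{1/2}
\ll_{\vartheta}e^{\eps t}\sum_{\substack{m\in\mathcal M\\m>e^{\delta t}}}m^{-\vartheta/2}
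\ll_{\mathcal P,\vartheta}e^{-\delta\vartheta t/8}.
\]
This is $o(\sqrt\beta)$ as $R\to\infty$, so it suffices to prove \eqref{eq:sieve} with $b_n'$ in place of $b_n$.

For $d\le e^{\delta t}$ coprime to $Q$, expanding the square and applying Lemma~\ref{lem:orth} gives
\[
\sum_{\substack{d\mid n\\(n,Q)=1}}|b_n'|^2W_t(n)=\frac{\kappa V'}d+O\big(e^{(20\delta-\eta)t}\big).
\]
Here $V'$ is the part of $V$ with $m\le e^{\delta t}$, so $V/2\le V'\le V$.

We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. There is an absolute constant $s_0$ such that, when a nonnegative sequence with densities $1/d$ is sifted by a set of primes up to $R'$, the sifted sum lies between one half and twice its expected value, up to the sum of the absolute remainders over $d\le R'^{s_0}$. We sift by the primes in $(n_0,R']$, where $R'=\min(R,e^{\delta t/s_0})$. The remainders add up to $O(e^{-\eta t/2})$, and the expected value is
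\[
\kappa V'\prod_{n_0<p\le R'}\Big(1-\frac1p\Big)\asymp\frac V{\log R'}\asymp\beta V.
\]
The sifted set contains $\mathcal R$, and equals it when $t\ge(s_0/\delta)\log R$. This proves \eqref{eq:sieve}.

Now integrate in $t$. Every $n>1$ in $\mathcal R$ exceeds $R$, so Lemma~\ref{lem:weights}(iii) gives
\begin{equation}\label{eq:upper}
\sum_{\substack{n\in\mathcal R\\n>1}}\frac{|b_n|^2}{n^{1+\beta}}\ll\int_{\frac12\log R}^\infty e^{-\beta t}S(t)\,dt\ll V .
\end{equation}
For $n\in\mathcal R$ we have $\Omega(n)\le\beta\log n$, and hence $4^{\Omega(n)}\le n^{2\beta}$. Lemma~\ref{lem:weights}(ii), with $3\beta$ in place of $\beta$, then gives
\begin{equation}\label{eq:lower}
\sum_{n\in\mathcal R}\frac{|b_n|^2}{4^{\Omega(n)}n^{1+\beta}}\gg\int_{C_0\log R}^\infty e^{-4\beta t}S(t)\,dt\gg V .
\end{equation}

\subsubsection*{The expected logarithm}
Let $\E'$ denote expectation over the primes greater than $R$. We claim that there are constants $q\in(0,1)$ and $C_1>0$, depending only on $D$, such that
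\begin{equation}\label{eq:log}
\E'\log|Y|\ge(1-q)\log|b_1|+q\big(\tfrac12\log V-C_1\big).
\end{equation}
If $|b_1|^2\ge V$, this follows from Lemma~\ref{lem:dilate}. We may therefore assume that $|b_1|^2<V$, and then $\E'|Y|^2\ll V$ by \eqref{eq:upper}.

Write $Y=\sum c_nX(n)$, and consider the random power series
\[
g(w)=\sum_{j\ge0}w^j\sum_{\Omega(n)=j}c_nX(n).
\]
It lies almost surely in the Hardy space $H^2$ of the unit disc, with $g(0)=b_1$ and $\E'\|g\|_{H^2}^2=\E'|Y|^2$. Multiplying every $X(p)$ by the same unimodular number preserves the law of $X$. Hence
\[
\E'\log|Y|=\E'\int\log|g|,
\]
where $\int$ denotes the mean over the unit circle.

By \eqref{eq:lower} we have $\E'|g(\frac12)|^2\gg V$. For the fourth moment we use a familiar divisor bound (compare \cite{Hel}). Since $n$ has at most $2^{\Omega(n)}$ divisors,
\[
\E'|g(\tfrac12)|^4=\sum_n4^{-\Omega(n)}\Big|\sum_{uv=n}c_uc_v\Big|^2\le\Big(\sum_n|c_n|^2\Big)^2\ll V^2.
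\]
By the Paley--Zygmund and Markov inequalities, there is an event of probability at least $q\gg1$ on which the function $g_1=g/\sqrt V$ satisfies $|g_1(\frac12)|\gg1$ and $\|g_1\|_{H^2}\ll1$. The Poisson kernel at $\frac12$ lies between $\frac13$ and $3$, so
\[
\log|g_1(\tfrac12)|\le3\int\log^+|g_1|-\frac13\int\log^-|g_1|.
\]
On our event it follows that $\int\log^-|g_1|\ll1$, and so $\int\log|g|\ge\frac12\log V-C_1$. The bound $\int\log|g|\ge\log|b_1|$ holds almost surely. Together these give \eqref{eq:log}.

\subsubsection*{Conclusion}
Let $\sigma=(1+\beta)/2$, which is less than $\frac12+\vartheta$. As a function of all the $X(p)$, the series $Y$ is obtained from $L(\sigma,X)$ by the operation in Lemma~\ref{lem:dilate}. Indeed, we take $\rho(p)=p^{\sigma-1/2-\vartheta}$ for $p\in\mathcal P$, $\rho(p)=1$ for $p>R$, and $\rho(p)=0$ for the other primes. The same lemma gives $\E\log|b_1|\ge\log a_1$. Averaging \eqref{eq:log} over the values of $X$ on $\mathcal P$, we conclude that
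\[
J(\sigma)\ge\E\log|Y|\ge(1-q)\log a_1+q\big(\tfrac12\log V-C_1\big).
\]
Since $V$ can be arbitrarily large and $J$ is nonincreasing, Theorem~\ref{thm:J} follows. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

The proof of Lemma~\ref{lem:l2} uses Lemmas \ref{lem:heat} and \ref{lem:weights}, whose proofs use none of the other lemmas.

\begin{proof}[Proof of Lemma \ref{lem:l2}]
Apply Lemma~\ref{lem:heat} with $N=4$ to the invariant function $\phi^k=y^k|\theta^D|^2$, which lies in $L^\nu$ for some $\nu>1$ by \eqref{eq:moments}. With \eqref{eq:horo} this gives $\sum_na_n^2W_t(n)\ll1$ for $t\ge1$. We may assume $\eps\le\frac1{16}$. Multiply by $e^{-\eps t}$, integrate over $t\ge1$, and use Lemma~\ref{lem:weights}(iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dilate}]
Suppose first that the sum is finite. It is then a polynomial $P$ in the variables $X(p)$, and $\log(|P|^2+\eps)$ is subharmonic in each variable. Its mean over a product of circles is therefore nondecreasing in each radius. This proves the second inequality with $\log(|\cdot|^2+\eps)$ in place of $\log|\cdot|$. That function is Lipschitz, so the inequality passes to limits in $L^2$. Now let $\eps\to0$ and use monotone convergence. The first inequality follows from the second, applied to the coefficients $c_n\rho(n)$ and the multiplicative function that vanishes at every prime.
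\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
We first show that
\begin{equation}\label{eq:critical}
\int_T^{2T}|L(\tfrac12+i\tau)|^2\,d\tau\ll T^{1+\eps}.
\end{equation}
Let $\gamma(s)=\pi^{-s}\Gamma(s+\frac{k-1}2)$, so that $\gamma(s)L(s)$ is invariant under $s\mapsto1-s$. For $s=\frac12+i\tau$ put
\[
I(s)=\frac1{2\pi i}\int_{\Re w=1}\frac{\gamma(s+w)}{\gamma(s)}L(s+w)e^{w^2}\frac{dw}w .
\]
Moving the line to $\Re w=-1$ and using the functional equation gives $|L(s)|\le2|I(s)|+O(1)$. On a fixed line $\Re w=u>0$, Stirling's formula bounds the ratio of gamma factors by $O_u(T^ue^{2|\Im w|})$. Expand $L(s+w)$ in its Dirichlet series. Move the line far to the right for the terms with $n>T^{1+\eps}$, and to $\Re w=\eps$ for the others. This yields
\[
L(s)\ll1+T^\eps\int_\R\Big|\sum_{n\le T^{1+\eps}}\frac{a_n}{n^{s+\eps+iv}}\Big|e^{-v^2/2}\,dv .
\]
Now \eqref{eq:MV} and Lemma~\ref{lem:l2} give \eqref{eq:critical}, after renaming $\eps$.

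Next let $s\in\mathcal U$, $\sigma=\Re s$ and $T\le\tau\le2T$. From here on, constants may depend on $\mathcal U$. A contour shift gives
\[
L(s+i\tau)=\sum_n\frac{a_nU(n/T)}{n^{s+i\tau}}-\frac1{2\pi i}\int_{\Re w=\frac12-\sigma}L(s+i\tau+w)T^we^{w^2}\frac{dw}w+O(1/T).
\]
By \eqref{eq:critical}, the integral has mean square $O(T^{1-2\sigma+\eps})$ in $\tau$. We have $U(x)\to1$ as $x\to0$, and $U(x)^2(1+x)\ll1$. So for fixed $M$, \eqref{eq:MV} shows that
\[
\frac1T\int_T^{2T}\Big|L(s+i\tau)-\sum_{n\le M}\frac{a_n}{n^{s+i\tau}}\Big|^2d\tau\ll\sum_{n>M}\frac{a_n^2}{n^{2\sigma}}+o(1)
\]
as $T\to\infty$, uniformly for $s\in\mathcal U$. The sum on the right is also the mean square of the tail of $L(s,X)$, and it tends to $0$ uniformly as $M\to\infty$.

For fixed $M$, the Kronecker--Weyl theorem shows that $(n^{-i\tau})_{n\le M}$ converges in distribution to $(X(n))_{n\le M}$. Thus the lemma holds for each partial sum. Integrating the last display over $\mathcal U$ and letting $M\to\infty$ completes the proof.
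\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $G=PSL_2(\R)$. For $g\in G$ and $r\ge0$, write $z_g=g(i)$ and $w_g=g(e^ri)$. These two points are at hyperbolic distance $r$. We use two known results.

The first is the theorem of Kim and Sarnak \cite{KS}: on functions of mean zero on $\Gamma(N)\backslash\HH$, the spectrum of $-\Delta$ lies in $[\frac14-(\frac7{64})^2,\infty)$. The spherical functions for this range of eigenvalues are uniformly $O(e^{-25r/64})$. By the spectral theorem, every $H\in L^2(\Gamma(N)\backslash\HH)$ satisfies
\begin{equation}\label{eq:KS}
\int_{\Gamma(N)\backslash G}H(w_g)\overline{H(z_g)}\,dg=\Big|\int H\Big|^2+O\big(e^{-25r/64}\|H\|_2^2\big),
\end{equation}
with an absolute implied constant.

The second is the equidistribution of Hecke points \cite{COU,EO}: as the degree tends to infinity, the normalized Hecke operators applied to a bounded continuous function on $\Gamma_0(4)\backslash G$ converge pointwise to its mean. These operators are contractions on $L^2$. So for each fixed $\Phi\in L^2(\Gamma_0(4)\backslash G)$,
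\begin{equation}\label{eq:hecke}
\int_{\Gamma(N)\backslash G}\Phi(hg)\overline{\Phi(h'g)}\,dg\longrightarrow\Big|\int\Phi\Big|^2
\qquad\text{as }\deg(h'h^{-1})\to\infty.
\end{equation}
The integral does not depend on the choice of level. The idea of taking limits of matrix coefficients along Hecke correspondences goes back to Burger and Sarnak \cite{BS}.

Since $2k\notin\Z$, the subgroup of $\R/\Z$ generated by $k$ is either dense or cyclic of order at least $3$. We can therefore fix an integer $\ell\ge1$ and a real number $\alpha$ with
\[
\ell k\equiv\alpha\pmod1,\qquad0<\alpha\le\tfrac13 .
\]
Then $\chi_k^\ell=\chi_\alpha$ for every pair $(h,h')$.

\subsubsection*{Correlations of $F_\alpha$}
For $z,w\in\HH$ define
\[
K(z,w)=(\Im z\cdot\Im w)^{\alpha/2}\,\theta(w)^{2\alpha}\,\overline{\theta(z)^{2\alpha}}
\left(\frac{w-\bar z}{i|w-\bar z|}\right)^\alpha,
\]
using the principal branch in the last factor. That factor has modulus $1$ and is unchanged by affine maps, so
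\begin{equation}\label{eq:factor}
F_\alpha(w)\overline{F_\alpha(z)}=K(hz,hw)\overline{K(h'z,h'w)}.
\end{equation}
If $z$ and $w$ are at distance $r$, then $|w-\bar z|=2\sqrt{\Im z\cdot\Im w}\,\cosh(r/2)$. Hence
\[
K(z,w)=\big(2\cosh\tfrac r2\big)^{-\alpha}e^{\alpha B(z,w)},\qquad
B(z,w)=2\log\theta(w)+2\,\overline{\log\theta(z)}+\log\frac{w-\bar z}i .
\]
The transformation law of $\theta^2$ shows that $e^B$ is invariant under the diagonal action of $\Gamma_0(4)$. Thus each element of this group changes $B$ by a constant in $2\pi i\Z$. The constant is $0$, because $B$ is real when $w=z$. So $K$ is invariant, and $\Phi_r(g)=K(z_g,w_g)$ is a function on $\Gamma_0(4)\backslash G$. It is square integrable, since $|\Phi_r(g)|^2=\phi(z_g)^\alpha\phi(w_g)^\alpha$ and $2\alpha<1$.

The function $e^{\alpha B(z,w)}$ is holomorphic in $w$. Its mean over a hyperbolic circle centred at $z$ is therefore $e^{\alpha B(z,z)}=(2\phi(z))^\alpha$. This gives $\int\Phi_r=\mu(\alpha)(\cosh\frac r2)^{-\alpha}$. By \eqref{eq:hecke} and \eqref{eq:factor}, for each fixed $r$,
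\begin{equation}\label{eq:slow}
\int_{\Gamma(N)\backslash G}F_\alpha(w_g)\overline{F_\alpha(z_g)}\,dg\longrightarrow\mu(\alpha)^2\big(\cosh\tfrac r2\big)^{-2\alpha}
\end{equation}
as $\deg(h'h^{-1})\to\infty$.

\subsubsection*{Cancelling the character}
Suppose that the lemma is false. Then there is a sequence of pairs and levels with $\deg(h'h^{-1})\to\infty$, together with smooth functions $u\in L^2(N,\chi_k)$ such that $\|u\|_2=1$ and $\|\nabla u\|_2\to0$. All limits below are taken along this sequence.

The function $|u|$ is $\Gamma(N)$-invariant, and $|\nabla|u||\le|\nabla u|$ almost everywhere. The spectral gap for $\Gamma(N)$ therefore gives $\||u|-1\|_2\to0$. Write $u=|u|v$, where $v$ is measurable, has modulus $1$, and transforms by $\chi_k$. Then $\|u-v\|_2\to0$.

Integration along geodesics gives
\[
\|u(w_g)-u(z_g)\|_{L^2(\Gamma(N)\backslash G)}\le r\|\nabla u\|_2\to0 .
\]
Consequently $v(w_g)-v(z_g)\to0$ in $L^2$. The invariant functions
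\[
E_r(g)=\overline{v(w_g)}^{\,\ell}\,v(z_g)^\ell-1
\]
are bounded by $2$ and tend to $0$ in $L^2$, hence also in $L^5$.

Now put $H=F_\alpha\bar v^{\ell}$. Since $\chi_k^\ell=\chi_\alpha$, this function is $\Gamma(N)$-invariant, and $\|H\|_2^2\le\mu(2\alpha)$. By H\"older's inequality, the left sides of \eqref{eq:KS} and \eqref{eq:slow} differ by at most $\|F_\alpha\|_{5/2}^2\|E_r\|_5$. This tends to $0$ by \eqref{eq:Fnorm}, because $5\alpha/2<1$.

Pass to a subsequence on which $|\int H|^2$ has a limit $M$. Comparing \eqref{eq:KS} with \eqref{eq:slow}, we obtain
\[
\mu(\alpha)^2\big(\cosh\tfrac r2\big)^{-2\alpha}=M+O\big(e^{-25r/64}\big)\qquad\text{for all }r\ge0 .
\]
Letting $r\to\infty$ shows first that $M=0$, and then that $e^{-\alpha r}\ll e^{-25r/64}$. This is impossible, since $\alpha\le\frac13<\frac{25}{64}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
On $L^2(N,\chi)$, the operator $\Pi$ is the orthogonal projection onto the kernel of $\Delta$. So $P_t-\Pi$ has norm at most $e^{-\lambda t}$ on $L^2$. It has norm at most $2$ on $L^1$, because $|P_tF|\le P_t|F|$. By the Riesz--Thorin theorem, its norm on $L^\nu$ is at most $2e^{-2(1-1/\nu)\lambda t}$.

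Let $p_1$ be the heat kernel of $\HH$ at time $1$. For any ball of radius $1$, there are $O(\hgt(z))$ elements $\gamma\in SL_2(\Z)$ that send $z$ into it. The Gaussian decay of $p_1$ then gives $\sum_\gamma p_1(\gamma z,w)\ll\hgt(z)$, uniformly in $w$. The hyperbolic area of $\Gamma(N)\backslash\HH$ is $O(N^3)$, so
\[
|P_1H(z)|\ll N^3\hgt(z)\|H\|_1\le N^3\hgt(z)\|H\|_\nu
\]
for all $H\in L^\nu(N,\chi)$. Take $H=(P_{t-1}-\Pi)F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Part (i) follows from $x^ke^{-4\pi x}\ll x^{-\eps}$ and $\E\,y_t^{-\eps}=e^{(\eps+\eps^2)t}$. The density of $\log y_t$ has Laplace transform
\[
\int_0^\infty e^{-\beta(1+\beta)t}\,\frac{e^{-(u+t)^2/4t}}{\sqrt{4\pi t}}\,dt=\frac{e^{-u/2-(1/2+\beta)|u|}}{1+2\beta}.
\]
Therefore
\[
\int_0^\infty e^{-\beta(1+\beta)t}W_t(n)\,dt
=\frac1{(1+2\beta)n}\int_0^\infty(ny)^ke^{-4\pi ny}\min(y^\beta,y^{-1-\beta})\,\frac{dy}y\asymp n^{-1-\beta}.
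\]
For the upper bound we replace the minimum by $y^\beta$, and for the lower bound we keep only the range $\frac1{2n}\le y\le\frac1n$. This proves (ii). By (i) with $\eps=\frac12$, the range $t\le\frac12\log n$ contributes $O(n^{-9/8})$ to the integral. For large $n$ this is negligible compared with $n^{-1-\beta}$, and (iii) follows.
\end{proof}

\end{document}
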